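\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathsf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{A Short Proof of the Hitting Time Theorems for Random Motif Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add the copies of a fixed graph $H$ in $K_n$ one at a time, in random order. Anastos, Michaeli and Petti showed that with high probability the resulting graph is connected and (for even $n$) has a perfect matching once its minimum degree reaches one, and is Hamiltonian once its minimum degree reaches two. We give one short, self-contained proof of all three statements. Its main step exchanges two consecutive copies in the ordering. The proof needs no sprinkling, no sparse expanding subgraph, and no division of the vertices into those of small and large degree.
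\end{abstract}

\maketitle

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi~\cite{ER59}, a recurring theme in the study of random graphs has been that a spanning structure appears as soon as the minimum degree allows it. Suppose that the edges of $K_n$ arrive in random order. Then w.h.p.\footnote{With high probability: the probability tends to $1$ as $n\to\infty$.}\ the edge that covers the last isolated vertex makes the graph connected and, for even $n$, completes a perfect matching~\cite{BT85}. Likewise, w.h.p.\ the edge that raises the minimum degree to two completes a Hamilton cycle~\cite{AKS85,Bol84}. See~\cite{FK} for an account of these results.

Motivated by networks in which some small subgraph is unusually frequent, Anastos, Michaeli and Petti~\cite{AMP} replaced the single edge by an arbitrary fixed graph $H$, called the \emph{motif}. Let $H_1,\dots,H_L$ be a uniformly random ordering of all the copies of $H$ in $K_n$. The \emph{random motif graph process} is the sequence of multigraphs $G_t=H_1\cup\dots\cup H_t$ on $[n]$, for $0\le t\le L$. The \emph{binomial random motif graph} $G(H,n,p)$ is the union of a random set of copies, each kept independently with probability $p$.

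The three hitting time results above were extended to every motif in~\cite{AMP}. In this paper we prove these extensions by an argument that is simpler than the usual ones even when $H$ is an edge.

\subsection{Notation}
As in~\cite{AMP}, the motif $H$ has no isolated vertices. We write $k=|V(H)|\ge2$ and assume that $n$ is large. Let $m$ and $m'$ be the numbers of copies of $H$ that contain one given vertex and two given vertices, respectively. Then
\[
m=\frac{kL}{n}\ge n-1\qquad\text{and}\qquad m'=\frac{k-1}{n-1}\,m\le\frac{km}{n}.
\]
Degrees are counted with multiplicity, and $\delta(G)$ is the minimum degree of $G$. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$. For $d\in\{1,2\}$ put
\[
\tau_d=\min\{t:\delta(G_t)\ge d\},\qquad
p_d^\pm=\frac{\ln n+(\lceil d/\delta(H)\rceil-1)\ln\ln n\pm\omega}{m},
\]
where $\omega=\omega(n)$ is any function with $1\ll\omega\ll\ln\ln n$. Let $\tau_{\mathsf c}$, $\tau_{\mathsf M}$ and $\tau_{\mathsf H}$ be the first $t$ for which $G_t$ is connected, has a perfect matching, and is Hamiltonian, respectively. Whenever perfect matchings are discussed, $n$ is even.

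\subsection{Results}
The thresholds in the binomial model are as follows.

\begin{theorem}[{\cite[Theorems 2, 4 and 6]{AMP}}]\label{thm:threshold}
Fix a motif $H$. Let $\mathcal P$ be connectivity or the existence of a perfect matching, with $d=1$, or Hamiltonicity, with $d=2$. Then
\[
\lim_{n\to\infty}\Pr{G(H,n,p)\text{ has }\mathcal P}=
\begin{cases}0&p\le p_d^-,\\ 1&p\ge p_d^+.\end{cases}
\]
\end{theorem}

This is a consequence of the main theorem, which gives the exact step at which each property appears.

\begin{theorem}[{\cite[Theorems 3, 5 and 7]{AMP}}]\label{thm:hit}
For every fixed motif $H$, w.h.p.
\[
\tau_{\mathsf c}=\tau_1,\qquad \tau_{\mathsf M}=\tau_1,\qquad \tau_{\mathsf H}=\tau_2.
\]
\end{theorem}

The first time at which every vertex has two \emph{distinct} neighbors lies between $\tau_2$ and $\tau_{\mathsf H}$. So the theorem also holds if multiple edges are ignored.

The proof of $\tau_{\mathsf H}=\tau_2$ in~\cite{AMP} divides the vertices into small and large ones according to their degree. It shows that small vertices are far apart and that sets of large vertices expand, and combines these facts to get expansion and connectivity. It then reorders the process so as to hold back about $n\ln\ln n$ copies, which are sprinkled in one at a time. The matching case is sketched along the same lines, and connectivity has its own proof.

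For ordinary graphs, the simplest proof we know is that of Krivelevich~\cite{Kri}, which Bal, Berkowitz, Devlin and Schacht~\cite{BBDS} adapted to hypergraphs. It avoids sprinkling by constructing a sparse expanding subgraph and taking a union bound over all sparse expanders. It still separates small and large vertices, and the version in~\cite{BBDS} rests on seven auxiliary properties of the random hypergraph and its subgraph.

Our proof works with $G_{\tau_d}$ itself. If this graph expands but lacks the desired structure, then the next copy has a constant chance of bringing it closer to containing one. On the other hand, at most $n$ of the roughly $(n\ln n)/k$ copies already present can be needed for a best partial structure. Exchanging the last copy with the next one shows that these two facts are rarely compatible. Expansion comes from a first moment count applied to a smallest set that fails to expand.

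Several ingredients have earlier sources. The exchange is a one-step relative of the edge coloring argument of Fenner and Frieze~\cite{FF83}, arranged here to respect the hitting time. The rotations are P\'osa's~\cite{Pos76}, and we use boosters as in~\cite{Kri}; the analogous argument for matchings is also standard~\cite[Chapter 6]{FK}. We measure progress by the Hamilton completion number, studied for random graphs in~\cite{AK22}, which makes a separate proof of connectivity unnecessary. Counting connected sets with small neighborhoods is familiar from sparse random graphs~\cite{FP11,AF19}. The only results we use without proof are the inequalities of Markov and Chebyshev and Cayley's formula.

\section{Rotations and boosters}

We treat the three properties together. Let $\cF$ be the family of all spanning trees of $K_n$, of all perfect matchings of $K_n$, or of all Hamilton cycles of $K_n$. Put $d=1$ in the first two cases and $d=2$ in the third. For a multigraph $G$ on $[n]$ define
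\[
f(G)=\max_{F\in\cF}\,\bigl|\{e\in E(F): e\text{ is an edge of }G\}\bigr|\le n.
\]
A pair $xy$ is a \emph{booster} of $G$ if $f(G+xy)>f(G)$. In particular, a booster is not an edge of $G$. Set $\alpha=1/(30k^2)$, and call $G$ a \emph{$d$-expander} if $|N(S)|\ge d|S|$ whenever $|S|\le\alpha n$.

\begin{lemma}\label{lem:boost}
A $d$-expander $G$ that contains no member of $\cF$ has at least $\alpha^2n^2/2$ boosters.
\end{lemma}

\begin{proof}
A member of $\cF$ that attains $f(G)$ has an edge outside $G$, and this edge is a booster. We show that if $xy$ is a booster, then $x$ lies in more than $\alpha n$ boosters. Applying this again to the other end of each of them proves the lemma.

For spanning trees, the boosters are the pairs that join different components. The component $S$ of $y$ has $N(S)=\emptyset$, so $|S|>\alpha n$, as required.

In the other two cases, a \emph{candidate with end $z$} is a Hamilton path of $K_n$ from $x$ to $z$ (if $d=2$), or a perfect matching of $K_n-\{x,z\}$ (if $d=1$), that has $f(G)$ edges in $G$. Adding $xz$ to it gives a member of $\cF$. Hence $xz$ is not an edge of $G$, and is a booster. Since $xy$ is a booster, a member of $\cF$ that attains $f(G+xy)$ contains $xy$. Deleting $xy$ from it leaves a candidate $P$ with end $y$.

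Let $Q$ be a candidate with end $z$, and let $zu$ be an edge of $G$, so that $u\ne x$. Let $u'$ be the successor of $u$ on the path $Q$ from $x$ to $z$, or the partner of $u$ in the matching $Q$. The \emph{rotation} along $zu$ replaces $Q$ by $Q-uu'+zu$. (If $u'=z$, nothing changes.) This does not lower the number of edges in $G$, and by the definition of $f$ it cannot raise it. So the result is a candidate with end $u'$.

Let $S$ be the set of ends of the candidates obtained from $P$ by zero or more rotations. We claim that every $u\in N(S)$ is adjacent in $P$ to a vertex of $S$. Suppose that $u$ is not. Each edge deleted in a rotation meets $S$, so no edge of $P$ at $u$ is ever deleted. As $u\notin S\cup\{x\}$, it has degree $d$ in all these candidates, and therefore has the same neighbors in all of them. Now take one whose end $z$ is adjacent to $u$ in $G$. Rotating along $zu$ shows that one of these neighbors is in $S$, a contradiction.

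All degrees in $P$ are at most $d$, and $y\in S$ has degree $d-1$. Thus $|N(S)|<d|S|$, which forces $|S|>\alpha n$. Finally, $xz$ is a booster for every $z\in S$.
\end{proof}

\section{Connectivity, perfect matchings and Hamiltonicity}

Give the copies of $H$ independent uniform labels in $[0,1]$, and order them by increasing label. A copy is \emph{present at $p$} if its label is at most $p$. If $M(p)$ denotes the number of such copies, then $G_{M(p)}$ is distributed as $G(H,n,p)$. Put
\[
p_-=\frac{0.9\ln n}{m},\qquad p_+=\frac{2\ln n}{m}.
\]
We need two estimates, which are proved in Appendices~\ref{app:deg} and~\ref{app:exp}.

\begin{lemma}\label{lem:window}
W.h.p.\ $\dfrac{n\ln n}{2k}\le M(p_-)<\tau_1\le\tau_2\le M(p_+)$.
\end{lemma}

\begin{lemma}\label{lem:exp}
For $d\in\{1,2\}$, w.h.p.\ $G_{\tau_d}$ is a $d$-expander.
\end{lemma}

The main step is to show that few boosters remain at the hitting time.

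\begin{lemma}\label{lem:swap}
If $\beta\ge k/n$ and $T\ge1$, then
\[
\Pr{\tau_d\ge T\text{ and }G_{\tau_d}\text{ has at least }\beta n^2\text{ boosters}}\le\frac{n}{\beta T}.
\]
\end{lemma}

\begin{proof}
Call a member of a set of copies \emph{essential} if omitting it lowers the value of $f$ on their union. Any set has at most $n$ essential members. Indeed, take $F\in\cF$ attaining the maximum, and for each edge of $F$ in the union choose one copy containing it. Only the chosen copies can be essential.

For $1\le t<L$ consider the events
\begin{align*}
\cB_t&=\{\tau_d=t\text{ and }G_t\text{ has at least }\beta n^2\text{ boosters}\},\\
\mathcal A_t&=\{\tau_d=t+1\text{ and }H_t\text{ is essential in }\{H_1,\dots,H_{t+1}\}\}.
\end{align*}
Whether $\tau_d=t+1$ depends only on the unordered set $\{H_1,\dots,H_t\}$ and on $H_{t+1}$. Given these, $H_t$ is a uniformly random member of that set. Hence
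\begin{equation}\label{eq:upper}
\Pr{\mathcal A_t}\le\frac nt\,\Pr{\tau_d=t+1}.
\end{equation}

Now condition on any $H_1,\dots,H_t$ for which $\cB_t$ holds, and fix a vertex $v$ of degree less than $d$ in $G_{t-1}$. Call a copy \emph{useful} if it avoids $v$ and one of its edges is a booster of $G_t$. Under a random injection $V(H)\to[n]$, a fixed edge of $H$ is mapped to a uniformly random pair. So a fraction at least $\beta n^2/\binom n2\ge2\beta$ of all copies contain a booster, while a fraction $k/n\le\beta$ contain $v$. None of $H_1,\dots,H_t$ contains a booster. Therefore $H_{t+1}$ is useful with conditional probability at least $\beta$.

Suppose that $H_{t+1}$ is useful, and exchange it with $H_t$. In the new ordering, $v$ has degree less than $d$ after $t$ steps, and the graph after $t+1$ steps is still $G_{t+1}\supseteq G_t$. So the new hitting time is $t+1$. The copy now in position $t$ is essential, because $f(G_t)<f(G_{t+1})$. Thus the new ordering belongs to $\mathcal A_t$. The exchange is a bijection on orderings, so
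\begin{equation}\label{eq:lower}
\beta\,\Pr{\cB_t}\le\Pr{\mathcal A_t}.
\end{equation}
Since $G_L$ has no boosters, \eqref{eq:upper} and \eqref{eq:lower} bound the probability in the statement by
\[
\sum_{T\le t<L}\Pr{\cB_t}\le\frac{n}{\beta T}\sum_t\Pr{\tau_d=t+1}\le\frac{n}{\beta T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
No member of $\cF$ can appear before time $\tau_d$. By Lemmas~\ref{lem:window} and~\ref{lem:exp}, w.h.p.\ $\tau_d\ge T:=(n\ln n)/(2k)$ and $G_{\tau_d}$ is a $d$-expander. By Lemma~\ref{lem:swap} with $\beta=\alpha^2/2$, w.h.p.\ it has fewer than $\alpha^2n^2/2$ boosters. By Lemma~\ref{lem:boost}, it then contains a member of $\cF$.
\end{proof}

Theorem~\ref{thm:threshold} now only requires the threshold for minimum degree $d$. We compute it at the end of Appendix~\ref{app:deg}.

\section{Conclusion}

\subsection{What the argument uses}
Lemma~\ref{lem:swap} uses only one fact about $\cF$, namely that its members have at most $n$ edges. It also needs very little about the hitting time. The value $\tau_d=t$ is never fixed in advance, since the factors $\Pr{\tau_d=t+1}$ in~\eqref{eq:upper} sum to at most one. This is why the crude window of Lemma~\ref{lem:window} is enough. The price is a weak error term, of order $1/\ln n$.

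\subsection{Future directions: larger motifs}
It is asked in~\cite{AMP} whether similar results hold when the motif grows with $n$. With our constants the bound in Lemma~\ref{lem:swap} has order $k^5/\ln n$, so it gives nothing once $k$ reaches $(\ln n)^{1/5}$. It would be interesting to find an equally direct argument for larger motifs.

\begin{thebibliography}{99}

\bibitem{AKS85}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{First occurrence of Hamilton cycles in random graphs}, Ann. Discrete Math. \textbf{27} (1985), 173--178.

\bibitem{AK22}
Y.~Alon and M.~Krivelevich, \emph{Hamilton completion and the path cover number of sparse random graphs}, arXiv:2210.11770 (2022).

\bibitem{AF19}
M.~Anastos and A.~Frieze, \emph{A scaling limit for the length of the longest cycle in a sparse random graph}, arXiv:1907.03657 (2019).

\bibitem{AMP}
M.~Anastos, P.~Michaeli and S.~Petti, \emph{Thresholds in random motif graphs}, arXiv:1907.12043 (2019).

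\bibitem{BBDS}
D.~Bal, R.~Berkowitz, P.~Devlin and M.~Schacht, \emph{Hamiltonian Berge cycles in random hypergraphs}, arXiv:1809.03596 (2018).

\bibitem{Bol84}
B.~Bollob\'as, \emph{The evolution of sparse graphs}, Graph Theory and Combinatorics, Academic Press, London, 1984, 35--57.

\bibitem{BT85}
B.~Bollob\'as and A.~Thomason, \emph{Random graphs of small order}, Random Graphs '83, North-Holland, Amsterdam, 1985, 47--97.

\bibitem{ER59}
P.~Erd\H{o}s and A.~R\'enyi, \emph{On random graphs I}, Publ. Math. Debrecen \textbf{6} (1959), 290--297.

\bibitem{FF83}
T.~I.~Fenner and A.~M.~Frieze, \emph{On the existence of Hamiltonian cycles in a class of random graphs}, Discrete Math. \textbf{45} (1983), 301--305.

\bibitem{FK}
A.~Frieze and M.~Karo\'nski, \emph{Introduction to random graphs}, Cambridge University Press, Cambridge, 2016.

\bibitem{FP11}
A.~Frieze and B.~Pittel, \emph{On a sparse random graph with minimum degree three: likely P\'osa sets are large}, arXiv:1107.4944 (2011).

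\bibitem{Kri}
M.~Krivelevich, \emph{Long paths and Hamiltonicity in random graphs}, arXiv:1507.00205 (2015).

\bibitem{Pos76}
L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\end{thebibliography}

\appendix

\section{Minimum degree}\label{app:deg}

For $p=O(\ln n/m)$ we have $mp^2=o(1)$ and $m'p=o(1)$. Hence $(1-p)^m\sim e^{-mp}$ and $(1-p)^{m'}\sim1$.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The variable $M(p_-)$ is binomial with mean $0.9(n\ln n)/k$, so the first inequality follows from Chebyshev's inequality. The number $X$ of isolated vertices at $p_-$ satisfies
\[
\E{X}=n(1-p_-)^m\sim n^{0.1},\qquad
\E{X(X-1)}\le n^2(1-p_-)^{2m-m'}\sim\E{X}^2.
\]
By Chebyshev's inequality, w.h.p.\ $X>0$, that is, $M(p_-)<\tau_1$. Finally, the expected number of vertices that lie in at most one copy present at $p_+$ is at most $n(1+mp_+)(1-p_+)^{m-1}=o(1)$. So w.h.p.\ $\tau_2\le M(p_+)$.
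\end{proof}

The same computation at $p_d^\pm$ gives the sharp thresholds. It is not needed for Theorem~\ref{thm:hit}.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Theorem~\ref{thm:hit} and monotonicity, it suffices to show that w.h.p.\ $M(p_d^-)<\tau_d\le M(p_d^+)$. Put $j=\lceil d/\delta(H)\rceil-1\in\{0,1\}$ and $\lambda=mp$.

Let $p=p_d^+$. A vertex in more than $j$ present copies has degree at least $(j+1)\delta(H)\ge d$. The expected number of other vertices is $O(n\lambda^je^{-\lambda})=O(e^{-\omega})=o(1)$.

Let $p=p_d^-$. If $j=0$, call a vertex \emph{deficient} if it is isolated, and put $\rho=1$. If $j=1$, then $d=2$ and $\delta(H)=1$. In this case call a vertex deficient if it lies in exactly one present copy and has degree one in it, and let $\rho>0$ be the fraction of vertices of $H$ that have degree one. Deficient vertices have degree less than $d$. A given vertex is deficient with probability
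\[
q=(\rho\lambda)^j(1-p)^{m-j}\sim\rho^je^{\omega}/n.
\]
Two given vertices are both deficient with probability at most
\[
\bigl((\rho\lambda)^{2j}+jm'p\bigr)(1-p)^{2m-m'-2}\sim q^2,
\]
where the term $jm'p$ covers the case that they share their one copy. Since $nq\to\infty$, Chebyshev's inequality gives a deficient vertex w.h.p.
\end{proof}

\section{Proof of the expansion lemma}\label{app:exp}

Call a family of copies \emph{linked} if its intersection graph is connected, where two copies are adjacent when they share a vertex. There are at most $n(ekm)^r$ linked families of $r$ copies. To see this, choose a tree on $[r]$ and assign a copy to each node, so that adjacent nodes receive intersecting copies. A copy meets at most $km$ copies, so by Cayley's formula there are at most $r^{r-2}L(km)^{r-1}$ ways to do this. Each linked family arises at least $r!$ times, and we have $r^{r-2}/r!\le e^r$ and $L\le nkm$.

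\begin{proof}[Proof of Lemma~\ref{lem:exp}]
By Lemma~\ref{lem:window} we may assume that $G=G_{\tau_d}$ includes every copy present at $p_-$, and only copies present at $p_+$. Suppose that $G$ is not a $d$-expander. Let $S$ be a smallest set with $|N(S)|<d|S|$, and put $s=|S|$, so that $1\le s\le\alpha n$. We show that $S$ yields one of two configurations, and bound their expected numbers without any conditioning.

If $S=\{v\}$, then $\delta(G)\ge d$ forces $d=2$, and $v$ is joined to a single neighbor $u$ by a multiple edge. Thus two copies containing both $u$ and $v$ are present at $p_+$, and no copy containing $v$ but not $u$ is present at $p_-$. The expected number of such pairs $u,v$ is at most
\[
n^2(m'p_+)^2(1-p_-)^{m-m'}=n^{-0.9+o(1)}.
\]

Suppose now that $s\ge2$. The set $W=S\cup N(S)$ induces a connected subgraph of $G$. Otherwise its components would split $S$ into smaller sets whose neighborhoods partition $N(S)$, and one of these sets would also fail to expand. Take a spanning tree of $G[W]$, and for each of its edges choose a copy in $G$ containing it. The chosen copies form a linked family $\cK$ of size $r<|W|<3s$, whose vertex set $U$ contains $W$. Moreover:
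\begin{enumerate}
\item[(i)] every copy in $\cK$ is present at $p_+$;
\item[(ii)] no copy that meets $U$ in just one vertex, belonging to $S$, is present at $p_-$.
\end{enumerate}
Here (ii) holds because $H$ has no isolated vertices, so such a copy would give $S$ a neighbor outside $U$.

Fix any linked family $\cK$ of $r<3s$ copies, and any $s$-subset $S$ of its vertex set $U$. Given $\cK$, there are at most $2^{kr}$ choices of $S$. Each vertex of $S$ lies in at least
\[
m-|U|m'\ge m-3k\alpha n\cdot\frac{km}{n}=0.9m
\]
copies that contain no other vertex of $U$. So (ii) concerns at least $0.9ms$ copies, none of them in $\cK$. By independence, (i) and (ii) both hold with probability at most $p_+^r(1-p_-)^{0.9ms}\le p_+^rn^{-0.81s}$. With $C=2^{k+1}ek$, the expected number of pairs $(\cK,S)$ satisfying (i) and (ii) is therefore at most
\begin{align*}
\sum_{2\le s\le\alpha n}\ \sum_{r<3s}n\,(2^kekm\,p_+)^r\,n^{-0.81s}
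&\le n\sum_{s\ge2}\bigl((C\ln n)^3n^{-0.81}\bigr)^s\\
&=n^{-0.62+o(1)}.
\end{align*}
Both expectations tend to zero, so w.h.p.\ neither configuration exists.
\end{proof}

\end{document}
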